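# Counting output changes: a short proof of Lutz's theorem on the trapdoor channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lutz (2014) determined, for every block length, the maximum mutual information of the trapdoor channel over signed input distributions. He deduced that the capacity is at most ½·log₂(5/2). We give a short, self-contained proof of the full theorem. Group the output symbols into consecutive pairs. For every input word, the output entropy is twice the expected number of unequal pairs, and Gibbs' inequality then gives the maximum. The same lemma gives in a few more lines the best known analytical capacity bound, log₂(3/2), previously proved by dynamic programming.

## 1. The theorem

Logarithms are to base 2, and $H$ denotes entropy.

Blackwell's trapdoor channel [1] is a box holding one ball labelled 0 or 1. At each step the sender adds a ball, and the receiver removes one of the two at random. Formally, fix a length $n\ge1$ and an initial label $S_0=s\in\{0,1\}$. On input $x\in\{0,1\}^n$, a fresh fair coin at each time $t=1,\dots,n$ sets

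$$
(Y_t,S_t)=(x_t,S_{t-1})\qquad\text{or}\qquad (Y_t,S_t)=(S_{t-1},x_t). \tag{1}
$$

Here $Y_t$ is the output and $S_t$ is the label left in the box. Let $W(x,y)$ be the probability of the output word $y\in\{0,1\}^n$ on input $x$. Write $W_x$ for row $x$ of the stochastic matrix $W$.

Call a real row vector $p$, indexed by $\{0,1\}^n$, *feasible* if its entries sum to 1 and $q=pW$ is nonnegative. The entries of $p$ may be negative. Since the rows of $W$ sum to 1, $p$ is feasible exactly when $q$ is a probability vector. Put

$$
I(p)=\sum_{x,y}p(x)W(x,y)\log\frac{W(x,y)}{q(y)}=H(q)-\sum_x p(x)H(W_x). \tag{2}
$$

If $q$ has a zero entry, $I(p)$ is defined by continuity, that is, by the last expression. When $p\ge0$, $I(p)$ is the mutual information between the input and output words. Lutz's problem is to find

$$
C_n^{\uparrow}=\frac1n\max_{p\text{ feasible}}I(p).
$$

**Theorem 1** (Lutz [2, Section IV-D]). *For either initial label and every $m\ge1$,*

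$$
C_{2m}^{\uparrow}=\frac12\log\frac52,\qquad
C_{2m-1}^{\uparrow}=\frac1{2m-1}\left[\log\frac54+(m-1)\log\frac52\right].
$$

The capacity of the channel is $C=\lim_n\frac1n\max I(p)$, where the maximum is over probability vectors [3, Section 4.6]. These are feasible, so Theorem 1 gives

$$
C\le\tfrac12\log\tfrac52\approx0.6610.
$$

The capacity with feedback is $\log\frac{1+\sqrt5}{2}\approx0.6942$ [4]. Hence feedback increases the capacity, as Lutz concluded.

## 2. Previous work and what is new

**Lutz's proof.** It starts from the Lagrange-multiplier formula for a nonsingular channel [5, Theorem 3.3.3], which goes back to Muroga [6]. That formula requires the vector $W^{-1}h$, where $h$ lists the row entropies of $W$. Building on the matrix recursion of Kobayashi and Morita [7], Lutz derives:

- $4\times4$ block recursions for $W$ and $W^{-1}$;
- symmetry relations between the two initial states;
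- a recursion for $h$;
- separate even and odd recursions for $W^{-1}h$.

A final induction evaluates the formula. I know of no other proof of Theorem 1.

**Later capacity bounds.** Huleihel, Sabag, Permuter, Kashyap and Shamai [8, Theorem 7] proved $C\le\log\frac32\approx0.5850$. They recast the dual capacity bound as an average-reward dynamic program whose states are probability distributions, and then solve that program. Huleihel, Sabag, Permuter and Kostina [9] showed that $\log\frac32$ is the capacity with feedback delayed by two steps. They also obtained $C\le0.5765$ numerically.

The recent account of Chen and Sakai [10, Table I] lists these as the analytical and numerical upper bounds, with 0.572 as the lower bound. These results improve Lutz's capacity bound. They do not give the exact values in Theorem 1, which concern a larger feasible set.

**This paper.** The contribution is a simpler proof. Its new ingredient is part (b) of the lemma below, a one-step identity that holds because the ball removed and the ball retained have the same distribution. It yields:

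1. Theorem 1 in full, for both parities and both initial labels at once, with attainment of the maximum (Section 3). The proof needs no Lagrange multipliers, matrix recursions or formula for $W^{-1}$.
2. The bound $\log\frac32$ of [8], at every block length and without dynamic programming (Section 4).

From information theory the proofs use only the chain rule for entropy and Gibbs' inequality. The latter says that, for a probability vector $q$ and positive weights $w$ on a finite set,

$$
H(q)+\sum_y q(y)\log w(y)\le\log\sum_y w(y), \tag{3}
$$

with equality if and only if $q$ is proportional to $w$.

Applying (3) to the output distribution is the classical duality method, attributed to Topsøe [11] and also used in [8]. Part (a) of the lemma is the standard entropy computation for channels of this kind.

## 3. Proof of Theorem 1

We prefix the initial label to the output by setting $Y_0=y_0=s$.

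**Lemma.** *Fix an input $x$, and let $d_t=\Pr(Y_t\ne S_t)$, so that $d_0=0$. Then*

(a) $H(W_x)=d_1+\dots+d_n$;

(b) $2\Pr(Y_{t-1}\ne Y_t)=d_{t-1}+d_t$ *for* $1\le t\le n$.

*Proof.* By (1), $d_t=\Pr(S_{t-1}\ne x_t)$ for $t\ge1$.

(a) Since $s$ and $x$ are fixed, the outputs $Y_1,\dots,Y_{t-1}$ determine the label $S_{t-1}$ left in the box. Given these outputs, $Y_t$ is a fair choice between two values if $S_{t-1}\ne x_t$, and is constant otherwise. So $H(Y_t\mid Y_1,\dots,Y_{t-1})=d_t$, and the chain rule gives (a).

(b) Conditioning on the coin at time $t$ gives

$$
2\Pr(Y_{t-1}\ne Y_t)=\Pr(Y_{t-1}\ne S_{t-1})+\Pr(Y_{t-1}\ne x_t).
$$

The first term is $d_{t-1}$. By (1), $Y_{t-1}$ and $S_{t-1}$ have the same distribution (for $t=1$ both equal $s$). As $x_t$ is a constant, the second term equals $\Pr(S_{t-1}\ne x_t)=d_t$. ∎

**Upper bound.** Let $T=\{n,n-2,n-4,\dots\}\cap\{1,\dots,n\}$, and count the unequal pairs:

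$$
N(y)=\#\{t\in T:\ y_{t-1}\ne y_t\}.
$$

The pairs $\{t-1,t\}$ with $t\in T$ partition $\{1,\dots,n\}$ if $n$ is even, and $\{0,\dots,n\}$ if $n$ is odd. Summing (b) over $t\in T$ and using (a) and $d_0=0$, we get

$$
H(W_x)=2\sum_y W(x,y)N(y)\qquad\text{for every }x. \tag{4}
$$

Substitute (4) into (2), and apply (3) with $w=4^{-N}$. For every feasible $p$,

$$
I(p)=H(q)-2\sum_y q(y)N(y)\le\log Z,\qquad\text{where } Z=\sum_y4^{-N(y)}. \tag{5}
$$

A word $y$ is specified by choosing, for each $t$, whether $y_t$ differs from $y_{t-1}$. So $Z$ is a product with a factor $1+\frac14$ for each $t\in T$ and a factor $2$ for each other $t$:

$$
Z=(5/4)^{\lceil n/2\rceil}\,2^{\lfloor n/2\rfloor}=
\begin{cases}
(5/2)^m,& n=2m,\\
(5/4)(5/2)^{m-1},& n=2m-1.
\end{cases}
$$

**Attainment.** Equality holds in (5) exactly when $q$ is the probability vector $q^*=4^{-N}/Z$. It therefore suffices to show that $W$ is invertible, for then $p^*=q^*W^{-1}$ is feasible and $I(p^*)=\log Z$.

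Order the words lexicographically, with $s$ as the smallest letter. As long as the output copies the input, the label in the box stays $s$. So if a possible output $y$ first differs from $x$ at position $t$, then $y_t=s$, and $y$ precedes $x$. Thus $W$ is triangular. Its diagonal entries are positive, since taking the first option in (1) at every step outputs $x$. Hence $W$ is invertible.

We conclude that $C_n^\uparrow=\frac1n\log Z$, which is Theorem 1. ∎

## 4. The bound log(3/2)

For true probability vectors we do better by counting the changes at all positions.

**Theorem 2.** *For every $n$ and every probability vector $p$, we have $I(p)\le n\log\frac32$. In particular $C\le\log\frac32$, which is [8, Theorem 7].*

*Proof.* Let $R(y)=\#\{1\le t\le n:\ y_{t-1}\ne y_t\}$. Summing (b) over all $t$ and using (a) gives

$$
\sum_yW(x,y)R(y)=H(W_x)-\tfrac12d_n\le H(W_x).
$$

Since $p\ge0$, we may average this inequality over $x$. Then (2), and (3) with $w=2^{-R}$, give

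$$
I(p)\le H(q)-\sum_y q(y)R(y)\le\log\sum_y2^{-R(y)}=n\log\left(1+\tfrac12\right).\qquad∎
$$

This also explains the gap between the two theorems. The identity (4) survives averaging with signed weights. The inequality $d_n\ge0$ does not.

## 5. Remarks

These remarks are not needed for the proofs above.

**The maximizer has a negative entry when $n\ge2$.** This observation of Lutz also follows from the lemma. Section 3 shows that $p^*$ is the unique maximizer. Under $q^*$, the event $y_{t-1}\ne y_t$ has probability $\frac15$ for $t\in T$ and $\frac12$ otherwise.

Write $d_t(x)$ to show the dependence on the input, and put $\bar d_t=\sum_xp^*(x)d_t(x)$. By (b), $\bar d_{t-1}+\bar d_t$ equals $\frac25$ for $t\in T$ and $1$ otherwise. Starting from $\bar d_0=0$, we get $\bar d_2=-\frac35$ for even $n$, and $\bar d_3=-\frac15$ for odd $n\ge3$. Since every $d_t(x)$ is nonnegative, $p^*$ has a negative entry.

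**More labels.** Suppose the balls carry $K\ge2$ possible labels. This is the grabbag channel of [10] with one retained ball. The lemma and the triangularity argument hold word for word. Only the sums of $4^{-N}$ and $2^{-R}$ change, because $y_t$ can now differ from $y_{t-1}$ in $K-1$ ways. The same proofs therefore give

$$
nC_n^\uparrow=\Big\lceil\frac n2\Big\rceil\log\frac{K+3}{4}+\Big\lfloor\frac n2\Big\rfloor\log K,
\qquad
C\le\log\frac{K+1}{2}.
$$
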